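# Existence and uniqueness for Brownian motion with an arbitrary measure drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for existence and for uniqueness of solutions of $Y_t=x+W_t+\int L^z_t(Y)\,\mu(dz)$, for every starting point and with no restriction on $\mu$. Weak existence always implies strong existence, and uniqueness in law always implies pathwise uniqueness. We also show that the irreducible general skew Brownian motions with a Cantor set of barriers constructed by L. Li are not strong solutions.

## 1. Introduction

Let $\mu=\mu^+-\mu^-$, where $\mu^\pm$ are mutually singular positive Borel measures on $\mathbb R$. They need not be locally finite, or even $\sigma$-finite. Put $|\mu|=\mu^++\mu^-$ and $\mu_z=\mu(\{z\})$. We study

$$Y_t=x+W_t+\int_{\mathbb R}L^z_t\,\mu(dz),\qquad t\ge0,\tag{1}$$

where $L^z$ is the symmetric local time of $Y$.

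As in [10], a *solution from $x$* consists of a continuous semimartingale $Y$ and a Brownian motion $W$ on one filtered space such that, almost surely and for all $t$, $\int L^z_t\,|\mu|(dz)<\infty$ and (1) holds. It is *strong* if $Y$ is adapted to the augmented filtration of $W$. The case $\mu=f(z)\,dz$ is the equation $dY=f(Y)\,dt+dW$ with an arbitrary Borel function $f$.

### Best previous results

* **Locally finite $\mu$.** Extending Harrison and Shepp [8], Le Gall [9] proved strong existence and pathwise uniqueness when $|\mu|$ is finite and all $|\mu_z|<1$. Engelbert and Schmidt [7] treated locally finite measures; see also [11]. Atoms with $|\mu_z|\ge1$ were treated by Bass and Chen [3] and by Blei and Engelbert [5].
* **Isolated singularities.** For $\mu=f\,dz$, and with a general diffusion coefficient, Cherny and Engelbert [6] classified the behaviour at an isolated singular point. Aryasova and Pilipenko [1] proved pathwise uniqueness results at such a point.
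* **Drifts given by a density.** Blei and Engelbert [4] studied a modified equation, with a renormalised local time. Its drift is specified by a function of locally bounded variation with locally integrable reciprocal.
* **General singular sets.** Assuming $|\mu_z|\le 1$, Li [10, Theorem 6.4] characterised those $\mu$ for which (1) is solved by a *general skew Brownian motion*. This is a conservative semimartingale diffusion with Dirichlet form $\frac12\int f'g'\rho\,dz$ on $L^2(\rho\,dz)$. He also characterised uniqueness within this class. His conditions give weak existence from the points of his effective intervals, but they are not necessary for it: they fail for $\mu=\delta_0$. Uniqueness within the class does not decide uniqueness for (1).

### What is new

Theorem 1 decides weak existence, strong existence, uniqueness in law and pathwise uniqueness for **every** pair $(\mu,x)$, among **all** solutions. No symmetry or Markov property is assumed, and there is no condition on the singular set. To my knowledge this is new even for $\mu=f\,dz$. Theorem 3 shows that a general skew Brownian motion need not be a strong solution.

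## 2. Results

Let $G$ be the open set of points having a neighbourhood on which $|\mu|$ is finite and all atoms have modulus less than $1$. Put $F=\mathbb R\setminus G$. The components of $G$ are called *gaps*.

On each gap there is a positive function $\varrho$ of locally bounded variation, unique up to a constant factor, with

$$\varrho(z)=\tfrac12\big(\varrho(z+)+\varrho(z-)\big),\qquad d\varrho=2\varrho\,d\mu .$$

If $\mu^{\rm c}$ is the continuous part of $\mu$, it is given by

$$\frac{\varrho(z+)}{\varrho(e+)}=\exp\big(2\mu^{\rm c}((e,z])\big)\prod_{e<v\le z}\frac{1+\mu_v}{1-\mu_v},\qquad e<z$$

(see [9], [10, Lemma 6.3]). In particular, $\varrho$ and $1/\varrho$ are bounded on every subinterval of the gap on which $|\mu|$ is finite. Let $s$ be a primitive of $1/\varrho$ on the gap.

In the following definitions, $(x,y)$ and $[x,y]$ denote the intervals between $x$ and $y$, in either order. For $z$ in a gap $I$ and $y\in[-\infty,\infty]$, put

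$$h_y(z)=2\varrho(z)\int_{I\cap(z,y)}\frac{dv}{\varrho(v)},\qquad u(x,y)=\int_{G\cap(x,y)}h_y(z)\,dz .$$

These quantities may be infinite. They do not depend on the normalisation of $\varrho$.

**Definition.** For real $x,y$, write $x\to y$ if $x=y$ or the following three conditions hold.

* **(C1)** $F\cap[x,y]$ has Lebesgue measure zero.
* **(C2)** $h_y$ is finite on $G\cap(x,y)$, and $\int_{G\cap(x,y)}h_y\,d|\mu|<\infty$.
* **(C3)** If $x<y$, then $\mu_a=1$ for every left endpoint $a$ of a gap such that $x\le a<y$ and $|\mu|((a,a+\varepsilon))<\infty$ for some $\varepsilon>0$. If $y<x$, then $\mu_b=-1$ for every right endpoint $b$ of a gap such that $y<b\le x$ and $|\mu|((b-\varepsilon,b))<\infty$ for some $\varepsilon>0$.

**Definition.** Let $V^+$ be the set of $c\in F$ satisfying at least one of the following.

* **(V1)** The set $\{u(c,y):y>c,\ c\to y\}$ is unbounded.
* **(V2)** There are $q\in F$ with $q>c$, and $p<q$, such that $c\to q\to p$.

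Define $V^-$ by reversing all the inequalities, and put $V=V^+\cup V^-$.

We will see that $x\to y$ means that a solution can travel from $x$ to $y$. Condition (V1) says that the journey to the right can last forever, and (V2) says that it can reach a point at which it can turn back.

**Theorem 1.** Let $\mu$ be arbitrary and $x\in\mathbb R$.

**(A)** The following are equivalent.

1. There is a solution from $x$.
2. There is a strong solution from $x$.
3. Either $x\in V$, or $x\in G$ and every endpoint $v$ of its gap with $u(x,v)<\infty$ is finite, satisfies $x\to v$, and belongs to $V$.

**(B)** When these conditions hold, the following are equivalent.

1. Pathwise uniqueness holds from $x$.
2. Uniqueness in law holds from $x$.
3. There is no $z\in V^+\cap V^-$ with $x\to z$.

If (B3) fails, there are two strong solutions with different laws.

For the examples, let $K$ be a Cantor set, that is, a nonempty compact perfect nowhere dense subset of $\mathbb R$. Write $|K|$ for its Lebesgue measure. Let $\mathcal A$ and $\mathcal B$ be the sets of finite left and right endpoints of the components of $\mathbb R\setminus K$. Put

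$$\mu_K=\sum_{a\in\mathcal A}\delta_a-\sum_{b\in\mathcal B}\delta_b .$$

**Corollary 2.**

(a) If $|K|=0$ and $\mu=\mu_K$, then from every point there is a strong solution and uniqueness in law fails.

(b) If $|K|=0$ and $\mu=\sum_{a\in\mathcal A}\delta_a$, then from every point there is a pathwise unique strong solution.

(c) Let $\kappa>0$, and let $f=\kappa/\operatorname{dist}(\cdot,K)$ off $K$ and $f=0$ on $K$. Then $dY=f(Y)\,dt+dW$ has a pathwise unique strong solution from every point if and only if $|K|=0$.

Part (a) includes the middle-thirds set, for which the general skew Brownian motion is unique [10, §7.3]. In (b) there is no general skew Brownian motion, because condition (1) of [10, Theorem 6.4] fails.

Now let $0<\lambda<1/4$, and let $K$ be the attractor of $z\mapsto\lambda z$ and $z\mapsto1-\lambda+\lambda z$. It has $2^n$ gaps of generation $n\ge0$, each of length $(1-2\lambda)\lambda^n$. Fix $\beta\in(2\lambda,1/2)$. Put $\rho=\beta^n$ on the gaps of generation $n$, $\rho=1$ off $[0,1]$, and $\rho=0$ on $K$.

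Then $\rho$ has bounded variation and $1/\rho$ is locally integrable. The general skew Brownian motion $X$ with density $\rho$ is a regular diffusion on $\mathbb R$, and it solves (1) with $\mu=\mu_K$. This is the construction in [10, Corollaries 7.10 and 7.11], parametrised by the contraction ratio.

**Theorem 3.** For every starting point, $X$ is not a strong solution.

## 3. Preliminaries

Filtrations satisfy the usual conditions. We write $T_y$ for the first hitting time of $y$, with $T_{\pm\infty}=\infty$. Every statement below has a mirror image under $z\mapsto-z$, which we use freely.

For a continuous semimartingale $Y$ with finite variation part $A$, let $L^{z+}_t$ be the version of the local time that is continuous in $t$ and càdlàg in $z$. Let $L^{z-}_t$ be its left limit, so that $L^z=\frac12(L^{z+}+L^{z-})$. We use the occupation and Itô–Tanaka formulas, the fact that $dL^{z\pm}$ is carried by $\{Y=z\}$, and the identity

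$$L^{z+}_t-L^{z-}_t=2\int_0^t1_{\{Y=z\}}\,dA\qquad\text{for all }z,t.\tag{2}$$

See [12, Chapter VI, §1].

A *solution stopped at $\tau$* is a semimartingale that is constant after the stopping time $\tau\le\infty$ and satisfies the definition of a solution with $W_{t\wedge\tau}$ in place of $W_t$. Local times are additive in time, so solutions can be restarted and concatenated at stopping times. Concatenating strong pieces gives a strong result.

We use two classical facts inside a gap $I$.

* **Le Gall's theorem** [9], localised to compact subsets of $I$. Two solutions with the same Brownian motion that are at the same point of $I$ at a stopping time agree until they leave $I$ or one is stopped. From $x\in I$ there is a strong *local solution* on $[0,\zeta)$, where $\zeta$ is the limit of the exit times from compact subsets of $I$. It is the diffusion with scale $s$ and speed measure $2\varrho\,dz$.
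* **Feller's test** [13, Chapter V]. On $\{\zeta<\infty\}$ the local solution converges to an endpoint of $I$. For an endpoint $v$, we have $\mathbb P(\zeta<\infty,\ Y_{\zeta-}=v)>0$ if and only if $u(x,v)<\infty$.

**Lemma 4.**

(a) If $x,y$ lie in the same gap, then $x\to y$. If $w$ lies between $x$ and $y$, then $x\to y$ if and only if $x\to w\to y$. The relation $\to$ is transitive.

(b) Let $x<y$ and $x\to y$. On each component $J=(a_J,b_J)$ of $G\cap(x,y)$, the function $h_y$ has bounded variation and $h_y(b_J-)=0$. Moreover $\sum_J\sup_Jh_y<\infty$. In particular $u(x,y)<\infty$.

*Proof.* (a) The first claim is immediate. Let $x<w<y$. Conditions (C1) and (C3) split at $w$. So does (C2) if $w\in F$.

If $w$ lies in a gap $(a,b)$, then to the left of $w$ the functions $h_w$ and $h_y$ differ only on $(a,w)$. When $h_y$ is finite they are comparable near $a$, and compact subsets of the gap contribute finite amounts. So (C2) splits in this case too. Transitivity follows by considering which of the three points lies between the other two.

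(b) On $J$ we have $dh_y=2h_y\,d\mu-2\,dz$. The variation of $h_y$ on $J$ is therefore at most $2\int_Jh_y\,d|\mu|+2|J|$, which is summable over $J$.

Suppose $h_y(b_J-)>0$. By (C2), $|\mu|$ is finite on a left neighbourhood of $b_J$. Then $\varrho$ and $1/\varrho$ are bounded there, and the definition of $h_y$ gives $h_y(b_J-)=0$, a contradiction. So $h_y(b_J-)=0$, and $\sup_J h_y$ is at most the variation of $h_y$ on $J$. ∎

The next lemma describes what the equation requires on $F$.

**Lemma 5.** Let $Y_t=x+W_{t\wedge\tau}+A_t$, where $A$ is continuous, adapted, of finite variation, stopped at $\tau$, and $A_0=0$. Then $Y$ is a stopped solution if and only if the following hold almost surely.

(a) $\int_0^t1_\Delta(Y)\,dA=\int_\Delta L^z_t\,\mu(dz)$ for all $t$ and all Borel sets $\Delta$ that are relatively compact in a gap.

(b) For $z\in F$, we have $L^{z+}\equiv0$ unless $z$ is the left endpoint of a gap and $\mu_z=1$. Likewise $L^{z-}\equiv0$ unless $z$ is the right endpoint of a gap and $\mu_z=-1$.

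(c) The range of $Y$ meets $F$ in a Lebesgue null set.

A stopped solution spends zero time in $F$ before $\tau$.

*Proof.* Let $Y$ be a stopped solution. Since $dL^z$ is carried by $\{Y=z\}$, the identity in (a) holds for every Borel set $\Delta$.

Suppose $z\in F$ and $L^{z+}_t>0$. Integrability of $L_t$ forces $|\mu|([z,z+\varepsilon))<\infty$ for some $\varepsilon>0$. This interval contains only finitely many atoms of modulus at least $1$, so $z$ is the left endpoint of a gap. By (2),

$$(1-\mu_z)L^{z+}_t=(1+\mu_z)L^{z-}_t.\tag{3}$$

If also $L^{z-}_t>0$, then $|\mu|$ is finite near $z$ and $|\mu_z|<1$, so $z\in G$, which is false. Thus $L^{z-}_t=0$ and $\mu_z=1$. Together with the mirror argument, this proves (b).

It remains to show that, under (a) and (b), the equation is equivalent to (c). By (a) and the Hahn decomposition, $\int_GL^z_t\,|\mu|(dz)\le\int_0^t|dA|$. By (b) and (2), the same bound holds for the integral over $F$, and

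$$\int_FL^z_t\,\mu(dz)=\frac12\sum_{\text{gaps }(a,b)}\big(L^{a+}_t-L^{b-}_t\big).$$

Terms at infinite endpoints are zero. By (b), $L_t$ vanishes on $F$ outside a countable set, so $Y$ spends zero time in $F$ before $\tau$.

For a gap $I=(a,b)$, Tanaka's formula gives

$$\int_x^{Y_t}1_I(z)\,dz=\int_0^t1_I(Y)\,dY+\tfrac12\big(L^{a+}_t-L^{b-}_t\big).$$

Summing over the gaps, we obtain

$$\int_x^{Y_t}1_G(z)\,dz=W_{t\wedge\tau}+\int_{\mathbb R}L^z_t\,\mu(dz).$$

So the equation holds exactly when $\int_x^{Y_t}1_F\,dz=0$ for all $t$. This is (c). ∎

Taking the maximum of two solutions is a classical route to pathwise uniqueness; see [12, Chapter IX, §3] and [1]. Lemma 5 makes it available for every $\mu$.

**Lemma 6.** Let $Y^1,Y^2$ be solutions from $x$ with the same Brownian motion, stopped at the same time $\tau$. Then $Y=Y^1\vee Y^2$ is a solution stopped at $\tau$.

*Proof.* The difference $Y^1-Y^2$ has finite variation, so $Y=Y^2+(Y^1-Y^2)^+$ has the form required in Lemma 5. Condition (c) is clear. The occupation formula gives $L^{z\pm}(Y)\le L^{z\pm}(Y^1)+L^{z\pm}(Y^2)$, which proves (b).

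Apply Le Gall's theorem at the first time, after a given rational time, at which $Y^1=Y^2$ lies in a given compact interval in $G$ with rational endpoints. It follows that, almost surely, whenever $Y^1_t=Y^2_t\in G$, the two paths agree on a right neighbourhood of $t$.

Apart from countably many times, $\{t:Y_t\in G\}$ is therefore covered by open intervals on each of which $Y\equiv Y^1$ or $Y\equiv Y^2$. The two sides of (a) define atomless measures in $t$, and these measures agree on each such interval. This proves (a). ∎

## 4. Crossing an interval

**Lemma 7.** Let $Y$ be a stopped solution from $x$, and let $z$ lie in a gap $(a,b)$. If $y\le\infty$ and $x\vee z<b\wedge y$, then

$$\mathbb E\,L^z_{T_{b\wedge y}}\le h_y(z).\tag{4}$$

If $x\le z<y<\infty$ and $S$ is a bounded stopping time, then

$$\mathbb E\,L^z_{S\wedge T_y}\ge h_y(z)\,\mathbb P(T_y\le S).\tag{5}$$

*Proof.* Take $x\vee z<q<b\wedge y$ and put $\pi(v)=(v\vee z)\wedge q$. In the gap,

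$$d(1/\varrho)=-\Big(\frac1{\varrho(v+)}+\frac1{\varrho(v-)}\Big)\mu(dv),\qquad \varrho(v\pm)=(1\pm\mu_v)\varrho(v).$$

The symmetric Itô–Tanaka formula therefore gives

$$s(\pi(Y_t))-s(\pi(x))=\int_0^{t\wedge\tau}\frac{1_{(z,q)}(Y)}{\varrho(Y)}\,dW+\frac{L^z_t}{2\varrho(z)}-\frac{L^q_t}{2\varrho(q)}.$$

We have $L^{q+}_{T_q}=0$. Identity (3) also holds at $q$, so $L^q_{T_q}=0$. The integrand above is bounded, and hence

$$\mathbb E\,L^z_{S\wedge T_q}=2\varrho(z)\,\mathbb E\big[s(\pi(Y_{S\wedge T_q}))-s(\pi(x))\big].$$

The right side is at most $h_q(z)$. If $x\le z$, it is at least $h_q(z)\mathbb P(T_y\le S)$. Let $q\uparrow b\wedge y$. For (4), also let $S\uparrow\infty$. ∎

**Proposition 8.** If a stopped solution from $x$ hits $y$ with positive probability, then $x\to y$.

*Proof.* Assume $x<y$. Lemma 5(c) gives (C1). Put

$$S=n\wedge\inf\Big\{t:\int L^z_t\,|\mu|(dz)\ge n\Big\},$$

with $n$ so large that $\eta=\mathbb P(T_y\le S)>0$. Tanaka's formula shows that $\sup_z\mathbb E(L^z_S)^2<\infty$. By (5), $h_y$ is finite on $G\cap(x,y)$. Since $|\mu|$ is $\sigma$-finite on $G$, integrating (5) gives

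$$\eta\int_{G\cap(x,y)}h_y\,d|\mu|\le n .$$

This is (C2).

Let $a$ be as in (C3). Then $h_y$ is bounded away from zero just to the right of $a$. Letting $z\downarrow a$ in (5) and using uniform integrability gives $\mathbb E L^{a+}_S>0$. Lemma 5(b) now gives $\mu_a=1$. ∎

For the converse we construct a solution that never returns to a gap it has crossed. Let $c\in F$ and $y>c$. A *crossing from $c$ to $y$* is a solution from $c$, stopped at $T_y$, with two properties: it stays in $[c,y]$, and for every right endpoint $b\in(c,y)$ of a gap it stays in $[b,y]$ after $T_b$.

**Proposition 9.** Let $c\in F$, $y>c$ and $c\to y$. Then a crossing from $c$ to $y$ exists. It is strong, and it is pathwise unique among crossings. It satisfies

$$\mathbb E\,L^z_{T_y}=h_y(z)\quad\text{for }z\in G\cap(c,y),\qquad \mathbb E\,T_y=u(c,y)<\infty.\tag{6}$$

*Proof.* Write $h=h_y$.

**Step 1: every crossing satisfies (6).** For $z$ in a gap $(a,b)$ we have $L^z_{T_y}=L^z_{T_{b\wedge y}}$, so (4) gives $\mathbb E L^z_{T_y}\le h(z)$. No time is spent in $F$, so $\mathbb ET_y\le u(c,y)<\infty$. Now (5) with $S\uparrow\infty$ gives equality.

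**Step 2: uniqueness.** Let $Y^1,Y^2$ be crossings with the same Brownian motion, ending at $T^1,T^2$. Lemma 6, applied with $\tau=T^1\wedge T^2$, shows that $Y=Y^1\vee Y^2$ is a crossing ending at $\tau$. By (6) the three durations have the same mean, so $T^1=T^2=\tau$. By (6) again,

$$\mathbb E\int_0^\tau Y_t\,dt=\int_{G\cap(c,y)}z\,h(z)\,dz=\mathbb E\int_0^\tau Y^i_t\,dt .$$

Since $Y\ge Y^i$, we get $Y^1=Y=Y^2$.

**Step 3: crossing one component.** Let $(a,b)$ be a component of $G\cap(c,y)$. Then $a$ is the left endpoint of a gap, and $s(b-)<\infty$ by (C2). There are two cases.

* If $s(a+)>-\infty$, normalise $s$ to map $(a,b)$ onto $(0,1)$. Let $R$ be reflecting Brownian motion from $0$, and put $U=R$.
* If $s(a+)=-\infty$, normalise $s$ to map $(a,b)$ onto $(-\infty,-1)$. Let $R$ be a three-dimensional Bessel process from $0$, and put $U=-1/R$.

Stop at the time $\eta$ at which $R$ hits $1$. In both cases $U$ is a local martingale while it is in $s((a,b))$. Its local times $\ell^v$ are jointly continuous there, and Tanaka's formula gives $\mathbb E\ell^v_\eta=2(s(b-)-v)$. Consequently

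$$C_t=\int_0^t\varrho(s^{-1}(U))^2\,d\langle U\rangle=\int_a^b\varrho(z)\,\ell^{s(z)}_t\,dz$$

satisfies $\mathbb EC_\eta=\int_a^bh\,dz<\infty$. It is continuous and strictly increasing on $[0,\eta]$.

Let $Y$ be $s^{-1}(U)$, time-changed by the inverse of $C$. It is continuous, starts at $a$, and first reaches $b$ at time $\tau=C_\eta$. It spends zero time at $a$. Its occupation density on $(a,b)$ is $L^z_t=\varrho(z)\ell^{s(z)}_{C^{-1}(t)}$, and $\mathbb EL^z_\tau=h(z)$.

Integrate $\varrho(s^{-1}(U))$ against the martingale part of $U$ and apply the same time change. This gives a continuous martingale $M$ with $\langle M\rangle_t=t\wedge\tau$. For $a<p<q<b$, the Itô–Tanaka formula and $d\varrho=2\varrho\,d\mu$ give

$$(Y_t\vee p)\wedge q=p+\int_0^t1_{(p,q)}(Y)\,dM+\int_{(p,q)}L^z_t\,\mu(dz)+\tfrac12L^{p+}_t-\tfrac12L^{q-}_t .$$

Let $p\downarrow a$ and $q\uparrow b$, and consider convergence in the norm $\mathbb E\sup_t|\cdot|$. The left side converges to $Y$ and the stochastic integral converges to $M$. The $\mu$-integral converges by (C2). The last term tends to zero because $h(b-)=0$.

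Hence $\frac12L^{p+}$ converges to a continuous increasing process $N$. This process grows only on $\{Y=a\}$, and $\mathbb EN_\tau=h(a+)/2$. Thus $Y=a+M+A$ is a semimartingale, with

$$A_t=N_t+\int_{(a,b)}L^z_t\,\mu(dz),\qquad \mathbb E\int_0^\tau|dA|\le\sup_{(a,b)}h+\int_{(a,b)}h\,d|\mu|.\tag{7}$$

By (2), $L^a=N$ and $L^{b\pm}=0$. If $N\not\equiv0$, then $h(a+)>0$. In that case (C2) makes $|\mu|$ finite just to the right of $a$, and (C3) gives $\mu_a=1$. In either case $A_t=\int_{\mathbb R}L^z_t\,\mu(dz)$, so $Y$ is a stopped solution.

**Step 4: gluing.** Take independent pieces $(Y^J,M^J,A^J,\tau_J)$ from Step 3, one for each component $J=(a_J,b_J)$ of $G\cap(c,y)$. Order the components from left to right, and put

$$T=\sum_J\tau_J,\qquad t_J=\sum_{J'<J}\tau_{J'},\qquad\theta_J(t)=(t-t_J)^+\wedge\tau_J .$$

We have $\mathbb ET=u(c,y)<\infty$. The intervals $(t_J,t_J+\tau_J)$ are disjoint and have full measure in $[0,T]$, so $\sum_J\theta_J(t)=t\wedge T$. Define

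$$Y_t=c+\sum_J\big(Y^J_{\theta_J(t)}-a_J\big).$$

The series converges uniformly. By (C1), $c+\sum_{J'<J}|J'|=a_J$. Therefore $Y$ follows $Y^J$ during $[t_J,t_J+\tau_J]$. It is at most $a_J$ before this interval and at least $b_J$ after it. Also $T_y=T$.

Let $(\mathcal F_t)$ be generated by all the time-changed pieces and all the $\theta_J$. Fix $J$, and let $\mathcal G^J$ be the filtration of piece $J$, initially enlarged by all the other pieces. Then $M^J$ is a $\mathcal G^J$-martingale, and each $\theta_J(t)$ is a bounded $\mathcal G^J$-stopping time.

Moreover $\mathcal F_t\subset\mathcal G^J_{\theta_J(t)}$. Indeed, $\theta_{J'}$ does not involve piece $J$ when $J'<J$. When $J'>J$, the value $\theta_{J'}(t)$ is unchanged if $\tau_J$ is replaced by $\theta_J(t)$ in the sum defining $t_{J'}$.

By optional stopping, $M^J_{\theta_J(t)}$ is an $(\mathcal F_t)$-martingale with bracket $\theta_J$. These brackets are carried by disjoint time intervals, so the martingales are orthogonal. Their sum is a continuous martingale with bracket $t\wedge T$. After enlarging the space, it equals $W_{t\wedge T}$ for a Brownian motion $W$. By (7), (C2) and Lemma 4(b), $\sum_JA^J_{\theta_J(t)}$ has finite variation. So $Y$ has the form required in Lemma 5.

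Condition (a) of that lemma is inherited from the pieces, and (c) is (C1). For (b), the condition on $L^{a_J+}$ is inherited, and $L^{b_J-}\equiv0$. Any point $z\in F\cap[c,y)$ other than the $a_J$ is a decreasing limit of points $b_J$, so $L^{z+}\equiv0$. Any $z\in F\cap(c,y]$ is some $b_J$ or an increasing limit of such points, so $L^{z-}\equiv0$. Hence $Y$ is a crossing.

**Step 5: the crossing is strong.** This is the Yamada–Watanabe argument ([15]; [12, Theorem IX.1.7]). Take two copies of $Y$ that are conditionally independent given $W$. Then $W$ is a Brownian motion in their joint filtration, and both copies are crossings. By Step 2 they coincide. So $Y$ is an adapted functional of $W$. ∎

## 5. Proof of Theorem 1

For $c\in F$ put $r(c)=\sup\{y:c\to y\}$. By Lemma 4(a), $r(c)\in F\cup\{\infty\}$.

**Proposition 10.** Let $c\in F$.

(a) If $c\in V^+$, there is a strong solution from $c$ that stays in $[c,\infty)$.

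(b) If some solution from $c$ exceeds $c$ with positive probability, then $c\in V^+$.

*Proof.* Write $r=r(c)$.

(a) Suppose (V1) holds. The function $u(c,\cdot)$ is increasing, and it is finite at every $y$ with $c\to y$. So $u(c,y)\uparrow\infty$ as $y\uparrow r$.

By Proposition 9, the crossings from $c$ to the points $y\in(c,r)$, built from one Brownian motion, extend one another. Integrating (5) in $z$, with $S=t$, gives

$$u(c,y)\,\mathbb P(T_y\le t)\le t .$$

Thus $T_y\uparrow\infty$, and the crossings define a strong solution for all time.

Suppose (V2) holds, with points $p$ and $q$. By (C1) we can choose $e\in G\cap(p\vee c,q)$. Its gap $(a,b)$ lies in $[c,q]$. Lemma 4(a) gives $c\to b$, $b\to e$ and $a\to e$. First cross from $c$ to $b$, and then continue as follows.

* If $s(a+)=-\infty$, then $b\to y$ for all $y\in(a,b)$, and $u(b,y)\to\infty$ as $y\downarrow a$. The mirror image of the preceding construction gives a solution from $b$ that stays in $(a,b]$ forever.
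* If $s(a+)>-\infty$, then $a\to e$ implies $\int_{(a,e)}\varrho\,d|\mu|<\infty$. This gives $e\to a$, and hence $b\to a$. Now alternate crossings from $b$ to $a$ and from $a$ to $b$. The round trips have independent, identically distributed, positive durations, so their total duration is infinite.

(b) Suppose $c\notin V^+$, and let $Y$ be such a solution. By Proposition 8, $r>c$ and $Y\le r$.

Let $b>c$ be a right endpoint of a gap, hit with positive probability. Then $c\to b$. Since (V2) fails, there is no $p<b$ with $b\to p$. Proposition 8, applied after $T_b$, shows that $Y\ge b$ from then on.

Therefore (4) gives $\mathbb EL^z_\infty\le h_r(z)$ for all $z\in G\cap(c,r)$. Since (V1) fails,

$$\mathbb E\int_0^\infty1_{\{Y_t>c\}}\,dt\le\int_{G\cap(c,r)}h_r\,dz=\lim_{y\uparrow r}u(c,y)<\infty.\tag{8}$$

In particular $s(b-)<\infty$ for every gap $(a,b)\subset(c,r)$.

As $Y$ spends no time in $F$, it hits some point $e$ of such a gap with positive probability. Fix $p\in(a,e)$. After $T_e$, the process $s(Y)$ is a bounded martingale until $Y$ leaves $(p,b)$. The conditional probability that it leaves at $p$ is therefore at most

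$$\frac{s(b-)-s(e)}{s(b-)-s(p)}<1 .$$

Otherwise $Y$ either stays in $(p,b)$ forever, or reaches $b$ and stays in $[b,\infty)$. In both cases it spends infinite time above $c$. This contradicts (8). ∎

### Proof of (A)

A solution cannot be constant. So for $x\in F$, Proposition 10 and its mirror image prove (A). Now let $x$ lie in a gap $(a,b)$. The implication (A2)⇒(A1) is trivial.

**(A1)⇒(A3).** A solution agrees with the local solution up to $\zeta$. Let $v$ be an endpoint with $u(x,v)<\infty$. By Feller's test, the solution reaches $v$ in finite time with positive probability. So $v$ is finite, and $x\to v$ by Proposition 8. Restarting at $T_v$ gives a solution from $v$, so $v\in V$.

**(A3)⇒(A2).** Let $Y$ be the local solution. Suppose $u(x,b)<\infty$, so that $x\to b$. Apply (4) up to the exit times from compact sets and pass to the limit. For every $p\in(a,x)$ this gives

$$\mathbb E\int_{[p,b)}L^z_\zeta\,|\mu|(dz)\le\int_{[p,b)}h_b\,d|\mu|<\infty .$$

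On $\{\zeta<\infty,\ Y_{\zeta-}=b\}$ the path stays away from $a$, so its drift has finite variation on $[0,\zeta]$. The same argument applies at $a$.

Thus $Y$, stopped at $\zeta$, is a semimartingale. By (2) its local times at $a$ and $b$ vanish, so it is a strong stopped solution. On $\{\zeta<\infty\}$ it ends at a point of $V$. Continue it by Proposition 10(a) or its mirror image. ∎

### Proof of (B)

The implication (B1)⇒(B2) follows from the Yamada–Watanabe coupling.

**(B2)⇒(B3).** Suppose $x\to z$ with $z\in V^+\cap V^-$, and say $z\ge x$. If $x\in F$, cross from $x$ to $z$; there is nothing to do if $x=z$.

If $x$ lies in a gap $(a,b)$, then $x\to b\to z$, and $u(x,b)<\infty$ by Lemma 4(b). So the stopped solution constructed above exits at $b$ with positive probability. On that event, cross from $b$ to $z$. If it exits at $a$, use a fixed strong continuation.

In both cases $z$ is reached with positive probability. By Proposition 10(a) we may continue either with a strong solution that stays in $[z,\infty)$ or with one that stays in $(-\infty,z]$. Neither continuation is constant. We obtain two strong solutions with different laws.

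**(B3)⇒(B1).** Let $Y^1,Y^2$ be solutions from $x$ with the same Brownian motion. They agree until they hit $F$. By restarting and using Proposition 8, we may assume that they start at a point $c\in V$ with $x\to c$. By transitivity,

$$\text{no }z\text{ with }c\to z\text{ belongs to }V^+\cap V^-.\tag{9}$$

By symmetry assume $c\in V^+\setminus V^-$. Put

$$Q=\{q\in V^-:q>c,\ c\to q\}.$$

Suppose $q\in Q$. Then $q\to p$ for some $p<q$. So every $z\in F\cap[c,q)$ satisfies (V2), and by (9) it lies in $V^+\setminus V^-$. In particular $Q$ has at most one element.

Moreover, such a $q$ is the right endpoint of a gap $(a,q)$, with $a\ge c$ and $a\in V^+$. Otherwise there would be points $z<z'$ in $F\cap(p\vee c,q)$. Then $z'\to z\to z'$, so $z'\in V^-$, which we have just excluded.

Let $y>c$ satisfy $c\to y$ and $Q\cap(c,y)=\emptyset$. By the mirror image of Proposition 10(b), neither solution goes below $c$. For the same reason, neither goes below a right endpoint $b\in(c,y)$ after hitting it. Stopped at $y$, both are therefore crossings, and they agree by Proposition 9. There are now two cases.

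*Case $Q=\emptyset$.* The solutions agree up to $T_r$, where $r=r(c)$. Suppose $T_r<\infty$ with positive probability. Then $c\to r$ and $r\in V$. Maximality of $r$ excludes $r\in V^+$, so $r\in Q$, a contradiction. Hence the solutions agree forever.

*Case $Q=\{q\}$.* The solutions agree up to $T_q$. Restart there and apply the mirror argument. The corresponding set $\{z\in V^+:z<q,\ q\to z\}$ has at most one element, and it contains $a$ if it is nonempty. So the solutions agree either forever or until they reach $a$. From $a$ they again agree until they reach $q$, and so on. A continuous path makes only finitely many passages between $a$ and $q$ in bounded time. Hence the solutions agree forever. ∎

## 6. Proof of Corollary 2

In all three cases $F=K$.

In (a) and (b), $\varrho$ is constant on each gap and $|\mu|(G)=0$, so (C2) always holds. The infinite endpoints of gaps have $u=\infty$.

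In (a) we have $x\to y$ for all $x,y$, and (V1) gives $V^+=V^-=K$. In (b) we have $x\to y$ whenever $x<y$, so $V^+=K$. If $c\in K$ and $p<c$, then $(p,c]$ contains the right endpoint of a gap, and (C3) fails there. So $V^-=\emptyset$. Theorem 1 gives both statements.

In (c), consider a bounded gap $(a,b)$. The function $\varrho$ is proportional to $(z-a)^{2\kappa}$ on its left half and to $(b-z)^{-2\kappa}$ on its right half. Hence $h_b(z)=O(b-z)$ near $b$, and $h_b(z)=O((z-a)^\eta)$ near $a$ for some $\eta>0$. By scaling,

$$\int_{(a,b)}h_b\,d\mu=C_\kappa(b-a),\qquad\int_a^bh_b\,dz=C'_\kappa(b-a)^2,$$

with finite constants. The same local estimates hold at the finite ends of the unbounded gaps, and their infinite ends have $u=\infty$. Condition (C3) is vacuous. So for $x<y$, we have $x\to y$ exactly when (C1) holds.

For $y<b$, the function $h_y$ is at least a positive multiple of $(b-z)^{-2\kappa}$ just to the left of $b$, which violates (C2). So no leftward passage starts from a point of $K$. Thus $V^-=\emptyset$, and (V2) never holds.

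If $|K|=0$, then $V^+=K$, and Theorem 1 gives existence and uniqueness from every point. If $|K|>0$, put $c=\min K$. Then $r(c)\le\max K$, so $u(c,\cdot)$ is bounded on $(c,r(c)]$. Hence $c\notin V$, and there is no solution from $c$. ∎

## 7. Proof of Theorem 3

Barlow [2] discovered that oscillation of a diffusion coefficient at all scales can rule out strong solutions. We exploit the same mechanism by perturbing the driving noise, in the spirit of Tsirelson [14]. Here the oscillation occurs only near a Lebesgue null set, so we measure time by an additive functional carried by that set.

**Natural scale.** In this section $s(x)=\int_0^xdz/\rho(z)$. The set $\Lambda=s(K)$ is a self-similar Cantor set with ratio $\vartheta=\lambda/\beta<1/2$. Put $\sigma=1/(\rho\circ s^{-1})$ off $\Lambda$ and $\sigma=1$ on $\Lambda$. Thus $\sigma\ge1$, and $\sigma=\beta^{-n}$ on the gaps of $\Lambda$ of generation $n$.

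The process $Z=s(X)$ is a continuous local martingale with $d\langle Z\rangle=\sigma(Z)^2dt$, and it spends zero time in $\Lambda$. The function $s^{-1}$ is a difference of convex functions. By the Itô–Tanaka formula, the martingale part of $X$ is $W=\int\sigma(Z)^{-1}dZ$. Hence $dZ=\sigma(Z)\,dW$.

We need one geometric fact. There are $C<\infty$ and $\delta_0\in(0,1/3)$ such that, for every $z\in\Lambda$ and $0<\delta\le\delta_0$, there is a point $w$ with $|w-z|\le C\delta$ and

$$\sigma(v)\ge2\sigma(v')\quad\text{for }v\in(w-3\delta,w)\setminus\Lambda,\ \ v'\in(w,w+3\delta).\tag{10}$$

To see this, take the smallest interval in the construction of $\Lambda$ that contains $z$ and whose central gap and two children all have length at least $3\delta$. Its length is at most $C\delta$. Let $w$ be the left endpoint of its central gap. All gaps in the left child have a later generation than the central gap, and $1/\beta>2$. This proves (10).

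**Perturbing the noise.** Suppose $Z=\Phi(W)$ for an adapted measurable functional $\Phi$. Let $\widetilde W$ be an independent Brownian motion, and for $0<\varepsilon<1$ put

$$W'=\cos\varepsilon\,W+\sin\varepsilon\,\widetilde W,\qquad Z'=\Phi(W').$$

Then $dZ'=\sigma(Z')\,dW'$. By Lusin's theorem, $\sup_{t\le2}|Z_t-Z'_t|\to0$ in probability as $\varepsilon\to0$.

Change time by the inverse of $\langle Z\rangle_t$, which is at least $t$. Then $Z$ becomes a Brownian motion $B$ that does not depend on $\varepsilon$. The difference $Z-Z'$ becomes a continuous local martingale $D$, with $D_0=0$ and $\sup_{t\le2}|D_t|\to0$ in probability. Write $(\mathcal F_t)$ for the time-changed filtration. Neither $B$ nor $B-D$ spends positive time in $\Lambda$. With $\gamma_t=\sigma(B_t-D_t)/\sigma(B_t)$,

$$\frac{d\langle D\rangle_t}{dt}=1-2\gamma_t\cos\varepsilon+\gamma_t^2\ \ge\ \max\{(1-\gamma_t)^2,\ \sin^2\varepsilon\}.\tag{11}$$

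Let $\tau=\inf\{t:|D_t|=1\}$ and $m=\mathbb E|D_{2\wedge\tau}|$. Then $m\to0$ as $\varepsilon\to0$. By Tanaka's formula, every local time of $D$ at time $2\wedge\tau$ has mean at most $m$. So

$$\mathbb E\int_0^{2\wedge\tau}1_{\{|D|\le3\delta\}}\,d\langle D\rangle\le6\delta m.\tag{12}$$

Below, the positive constants $c,C$ do not depend on $\varepsilon$ or $\delta$.

**A clock on $\Lambda$.** Let $\nu$ be the uniform Cantor measure on $\Lambda$. It satisfies $\nu([z-r,z+r])\le Cr^\alpha$, where $\alpha=\log2/\log(1/\vartheta)>0$. Put $H_t=\int L^z_t(B)\,\nu(dz)$. This process grows only when $B\in\Lambda$, and $0<\mathbb EH_1<\infty$. If $p_t$ is the heat kernel, then for every finite stopping time $S$,

$$\mathbb E[H_{S+\delta^2}-H_S\mid\mathcal F_S]=\int_0^{\delta^2}\!\!\int p_t(z-B_S)\,\nu(dz)\,dt\le C\delta^{1+\alpha}.\tag{13}$$

**A lower bound on fluctuations.** For a finite stopping time $S$, put

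$$S'=(S+\delta^2)\wedge\inf\{t\ge S:|D_t-D_S|=\delta/2\},\qquad Q=\langle D\rangle_{S'}-\langle D\rangle_S .$$

Optional stopping gives

$$\delta^2\,\mathbb P(S'<S+\delta^2\mid\mathcal F_S)\le4\,\mathbb E[Q\mid\mathcal F_S].\tag{14}$$

We claim that, for $\delta\le\delta_0$,

$$\mathbb E[Q\mid\mathcal F_S]\ge c\delta^2\quad\text{on }\{B_S\in\Lambda,\ \delta\le|D_S|\le2\delta\}.\tag{15}$$

Take $w$ from (10) for $z=B_S$. Put $J=(w,w+\delta/2)$ if $D_S>0$, and $J=(w-\delta/2,w)$ if $D_S<0$.

If $t\in[S,S']$ and $B_t\in J$, then $B_t$ and $B_t-D_t$ lie on opposite sides of $w$, within distance $3\delta$ of it. By (10), $(1-\gamma_t)^2\ge1/4$ for almost every such $t$. So (11) yields

$$\int_S^{S+\delta^2}1_J(B_t)\,dt\le4Q+\delta^21_{\{S'<S+\delta^2\}}.$$

By Brownian scaling, the left side has conditional mean at least $c\delta^2$. Together with (14), this proves (15).

The other bound in (11) gives $\delta^2\le Q/\sin^2\varepsilon+\delta^21_{\{S'<S+\delta^2\}}$. With (14), this shows that for every value of $D_S$,

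$$\mathbb E[Q\mid\mathcal F_S]\ge c_\varepsilon\delta^2,\tag{16}$$

where $c_\varepsilon>0$ depends only on $\varepsilon$.

**Counting visits.** Let $\Gamma=\{v:\delta\le|v|\le2\delta\}$. Let $S_1$ be the first time at which $B\in\Lambda$ and $D\in\Gamma$. Let $S_{j+1}$ be the first such time not before $S_j+\delta^2$. Let $N$ be the number of $j$ with $S_j<1\wedge\tau$.

The corresponding intervals $[S_j,S'_j]$ do not overlap and lie in $[0,2\wedge\tau]$, and $|D|\le3\delta$ on them. So (12) and (15) give $\mathbb EN\le Cm/\delta$.

The intervals $[S_j,S_j+\delta^2]$ cover all the times at which $B\in\Lambda$ and $D\in\Gamma$. By (13),

$$\mathbb E\int_0^{1\wedge\tau}1_{\{\delta\le|D|\le2\delta\}}\,dH\le C\delta^{1+\alpha}\,\mathbb EN\le Cm\,\delta^\alpha.\tag{17}$$

Repeat the argument with $\Gamma=\{0\}$, using (16) in place of (15). It gives $\mathbb E\int_0^{1\wedge\tau}1_{\{D=0\}}\,dH\le C_\varepsilon\delta^\alpha$ for all small $\delta$. This expectation is therefore zero.

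Now sum (17) over $\delta=2^{-k}\delta_0$, $k\ge0$. We obtain

$$\mathbb E\Big[H_1;\ \sup_{t\le1}|D_t|\le\delta_0\Big]\le\mathbb E\int_0^{1\wedge\tau}1_{\{|D|\le\delta_0\}}\,dH\le Cm .$$

As $\varepsilon\to0$, the left side tends to $\mathbb EH_1>0$ and the right side tends to $0$. This contradiction proves Theorem 3. ∎
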